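\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\cC}{\mathfrak C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the height bounds for Minkowski units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhtari and Vaaler proved that a finite Galois extension $l/\Q$ contains a unit of controlled Weil height whose conjugates generate a subgroup of controlled index in the unit group. They also obtained a height bound of this kind for the relative units over a Galois subfield $k$. We give short, self-contained proofs of both theorems, with smaller constants. One determinant identity yields the independence of the conjugates together with the index bound. The relative theorem then follows by applying the homomorphism $\alpha \mapsto \alpha^{[l:k]}/\norm_{l/k}(\alpha)$.
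\end{abstract}

\maketitle

\section{Introduction}

Let $l/\Q$ be a finite Galois extension with group $G = \Aut(l/\Q)$, and let $O_l^{\times}$ be the unit group of $l$. By Dirichlet's theorem
\begin{equation*}
F_l = O_l^{\times}/\Tor\bigl(O_l^{\times}\bigr)
\end{equation*}
is a free abelian group of finite rank $r = r(l)$, and we suppose throughout that $r \ge 1$. The action of $G$ and the absolute logarithmic Weil height $h$ both pass to $F_l$, whose elements we also call units. A unit $\beta$ is a {\it Minkowski unit} if
\begin{equation}\label{defB}
\bB = \langle \tau(\beta) : \tau \in G \rangle
\end{equation}
has finite index in $F_l$. The existence of such units goes back to Minkowski \cite{minkowski} (see also \cite[Theorem 3.26]{narkiewicz}). Akhtari and Vaaler \cite[Theorem 1.1]{AV} proved the following quantitative version, with an additional factor $2$ on the right of (\ref{height}).

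\begin{theorem}\label{main1}
Suppose that $\eta_1, \dots, \eta_r$ are multiplicatively independent in $F_l$. Then the group $\aA = \langle \eta_1, \dots, \eta_r \rangle$ contains a Minkowski unit $\beta$ with
\begin{equation}\label{height}
h(\beta) \le \sum_{j=1}^r h(\eta_j)
\end{equation}
and
\begin{equation}\label{index}
\Reg(l) [F_l : \bB] \le \bigl([l : \Q] h(\beta)\bigr)^r.
\end{equation}
Here $\bB$ is the group {\rm (\ref{defB})} and $\Reg(l)$ denotes the regulator.
\end{theorem}

The constant $1$ in (\ref{height}) cannot be lowered when $r = 1$, for then $\beta$ must be a nonzero power of $\eta_1$.

Next let $k$ be a subfield of $l$ that is Galois over $\Q$, so that $H = \Aut(l/k)$ is normal in $G$. Regarding $F_k$ as a subgroup of $F_l$, we have $\norm_{l/k}(\alpha) = \prod_{\sigma \in H} \sigma(\alpha)$. The group of {\it relative units} is
\begin{equation*}
E_{l/k} = \{\alpha \in F_l : \norm_{l/k}(\alpha) = 1\},
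\end{equation*}
and its rank is $r(l) - r(k)$. A {\it relative Minkowski unit} is an element of $E_{l/k}$ whose conjugates under $G$ generate a subgroup of finite index in $E_{l/k}$.

\begin{theorem}\label{main2}
Let $k \subseteq l$ be Galois over $\Q$ with $r(k) < r(l)$, and suppose that $\eta_1, \dots, \eta_r$ are multiplicatively independent in $F_l$. Then $E_{l/k}$ contains a relative Minkowski unit $\gamma$ with
\begin{equation}\label{relheight}
h(\gamma) \le 2\bigl([l : k] - 1\bigr) \sum_{j=1}^r h(\eta_j).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{AV}, where the constant is $4$ for totally real $l$ and $8$ for totally complex $l$.

We outline the proofs and their sources. Following Minkowski, we look for a unit $\beta$ that is small at all archimedean places but one. It is found by rounding, as in \cite[Lemma 2.1]{AV}. Its height is estimated directly at the exceptional place, as V\'avra and Veneziano \cite[section 3.2]{VV} do with Euclidean norms, and this saves the factor $2$. In \cite{AV} the independence of the conjugates of $\beta$ comes from three further matrix lemmas, while (\ref{index}) is quoted from \cite{AVreg}, where it depends on a determinant inequality of Schinzel. Here both follow at once from Lemma \ref{matrix}, because the signs of the entries in the regulator matrix are known.

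The largest simplification is in Theorem \ref{main2}. The proof in \cite[sections 3 and 6--9]{AV} constructs independent functions on a coset space and carries them into $E_{l/k}$ by a bi-homomorphism. It requires the sign pattern of the relations among the conjugates of $\beta$, and it treats real and complex fields separately. We show instead that the conjugates of $\gamma$ {\it span}, a property that is preserved by equivariant homomorphisms. The homomorphism we use is $|H|$ times the familiar central idempotent $1 - |H|^{-1}\sum_{\sigma \in H} \sigma$ of $\Q[G]$. For totally real $l$ it produces the same unit as the construction in \cite{AV}. But the argument applies to an arbitrary Minkowski unit and makes no reference to places.

Theorems \ref{main1} and \ref{main2} are proved in sections \ref{prelim}--\ref{rel1}. Section \ref{rel2} is not needed for them. There we recover the explicit independent sets of \cite{AV}, and show that $[l : k] - 1$ may be replaced by $\log_2 [l : k]$ in (\ref{relheight}).

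\section{A preliminary lemma}\label{prelim}

Both inequalities below are classical. The first is due to Minkowski \cite{minkowski}, and the second follows from work of Ostrowski (see the introduction to \cite{ES}). The standard series for the logarithm of a determinant gives them together.

\begin{lemma}\label{matrix}
If $P$ is an $r \times r$ matrix with nonnegative entries, and each column of $P$ has sum less than $1$, then $0 < \det(I - P) \le 1$.
\end{lemma}

\begin{proof}
The matrix $P$ strictly decreases the $\ell^1$-norm of every nonzero vector in $\C^r$, so its eigenvalues $\lambda_1, \dots, \lambda_r$ have modulus less than $1$. Hence
\begin{equation*}
\det(I - P) = \prod_{i=1}^r (1 - \lambda_i) = \exp\biggl(-\sum_{m=1}^{\infty} \frac{\tr(P^m)}{m}\biggr),
\end{equation*}
where the series converges. Its terms are nonnegative because the entries of $P^m$ are.
\end{proof}

\section{Heights and the Galois action}\label{places}

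We fix notation and recall the textbook facts that will be used. Let $w_0, w_1, \dots, w_r$ be the archimedean places of $l$. At such a place $w$ we put $|\ |_w = \|\ \|_w^{[l_w : \R]/[l : \Q]}$, where $\|\ \|_w$ extends the ordinary absolute value on $\Q$. For $\alpha$ in $F_l$, the product formula and the definition of the height give
\begin{equation}\label{product}
\sum_{i=0}^r \log |\alpha|_{w_i} = 0, \qquad h(\alpha) = \tfrac12 \sum_{i=0}^r \bigl|\log |\alpha|_{w_i}\bigr|.
\end{equation}
The group $G$ permutes the archimedean places transitively, and
\begin{equation}\label{action}
|\tau(\alpha)|_{\tau w} = |\alpha|_w.
\end{equation}
In particular $h(\tau(\alpha)) = h(\alpha)$ and $h\bigl(\alpha_1 \alpha_2^{\pm 1}\bigr) \le h(\alpha_1) + h(\alpha_2)$.

By Dirichlet's theorem, the map $\alpha \mapsto \bigl([l : \Q] \log |\alpha|_{w_i}\bigr)_{1 \le i \le r}$ embeds $F_l$ as a lattice in $\R^r$. The covolume of this lattice is $\Reg(l)$ by definition. Thus a subset of $F_l$ of bounded height is finite. Also, units $\alpha_1, \dots, \alpha_r$ are multiplicatively independent exactly when the matrix $\bigl(\log |\alpha_j|_{w_i}\bigr)_{1 \le i, j \le r}$ is nonsingular, and in that case
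\begin{equation}\label{covolume}
\Reg(l) \bigl[F_l : \langle \alpha_1, \dots, \alpha_r \rangle\bigr]
  = [l : \Q]^r \Bigl|\det\bigl(\log |\alpha_j|_{w_i}\bigr)_{1 \le i, j \le r}\Bigr|.
\end{equation}

\section{Special Minkowski units}\label{special}

As in \cite{AV}, a unit $\beta$ is called {\it special} (with respect to $w_0$) if $\log |\beta|_{w_i} < 0$ for $i = 1, \dots, r$. By (\ref{product}) such a unit satisfies
\begin{equation}\label{oneplace}
h(\beta) = \log |\beta|_{w_0} > 0.
\end{equation}

\begin{lemma}\label{rounding}
The group $\aA$ of Theorem {\rm \ref{main1}} contains a special unit that satisfies {\rm (\ref{height})}.
\end{lemma}

\begin{proof}
For $i = 0, 1, \dots, r$ put $c_i = \frac12 \sum_{j=1}^r \bigl|\log |\eta_j|_{w_i}\bigr|$, so that $\sum_{i} c_i = \sum_{j} h(\eta_j)$. Let $\varepsilon > 0$. As the $\eta_j$ are independent, there are real numbers $x_1, \dots, x_r$ with
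\begin{equation*}
\sum_{j=1}^r x_j \log |\eta_j|_{w_i} = -c_i - \varepsilon \quad\text{for $i = 1, \dots, r$.}
\end{equation*}
By the product formula, the corresponding sum for $i = 0$ is $c_1 + \dots + c_r + r\varepsilon$. Replacing each $x_j$ by a nearest integer $m_j$ changes the $i$th sum by at most $c_i$. Therefore $\beta = \prod_j \eta_j^{m_j}$ is special, and
\begin{equation*}
h(\beta) = \log |\beta|_{w_0} \le c_0 + c_1 + \dots + c_r + r\varepsilon = \sum_{j=1}^r h(\eta_j) + r\varepsilon.
\end{equation*}
Since sets of bounded height are finite, $\aA$ has a special unit of least height. As $\varepsilon$ was arbitrary, that unit satisfies (\ref{height}).
\end{proof}

\begin{lemma}\label{conjugates}
Every special unit $\beta$ is a Minkowski unit and satisfies {\rm (\ref{index})}.
\end{lemma}

\begin{proof}
For $j = 0, 1, \dots, r$ choose $\tau_j$ in $G$ with $\tau_j w_0 = w_j$, and put $\beta_j = \tau_j(\beta)$. By (\ref{action}) and (\ref{oneplace}), the number $\log |\beta_j|_{w_i}$ equals $h(\beta)$ if $i = j$ and is negative otherwise. Hence
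\begin{equation*}
\bigl(\log |\beta_j|_{w_i}\bigr)_{1 \le i, j \le r} = h(\beta)(I - P),
\end{equation*}
where $P$ has nonnegative entries. The $j$th column on the left has sum $-\log |\beta_j|_{w_0} > 0$, so each column of $P$ has sum less than $1$. The lower bound in Lemma \ref{matrix} shows that $\beta_1, \dots, \beta_r$ are multiplicatively independent. The upper bound and (\ref{covolume}) give
\begin{equation}\label{subindex}
\Reg(l) \bigl[F_l : \langle \beta_1, \dots, \beta_r \rangle\bigr] \le \bigl([l : \Q] h(\beta)\bigr)^r.
\end{equation}
This implies (\ref{index}), because $\bB$ contains each $\beta_j$.
\end{proof}

Lemmas \ref{rounding} and \ref{conjugates} together prove Theorem \ref{main1}.

\section{Relative units I: Existence}\label{rel1}

From now on $k \subseteq l$ is Galois over $\Q$, and $H = \Aut(l/k)$ has order $n = [l : k]$.

\begin{theorem}\label{transfer}
If $\beta$ is any Minkowski unit in $F_l$, then $\gamma = \beta^n/\norm_{l/k}(\beta)$ is a relative Minkowski unit, and $h(\gamma) \le 2(n - 1) h(\beta)$.
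\end{theorem}

\begin{proof}
We have $\gamma = \varphi(\beta)$, where $\varphi$ is the endomorphism of $F_l$ given by
\begin{equation*}
\varphi(\alpha) = \frac{\alpha^n}{\norm_{l/k}(\alpha)} = \prod_{\substack{\sigma \in H\\ \sigma \ne 1}} \frac{\alpha}{\sigma(\alpha)}.
\end{equation*}
Each of the $n - 1$ factors has norm $1$ and height at most $2h(\alpha)$. This proves the height bound, and shows that $\varphi$ maps $F_l$ into $E_{l/k}$.

Because $H$ is normal, $\varphi$ commutes with $G$. So the conjugates of $\gamma$ generate the subgroup $\varphi(\bB)$ of $E_{l/k}$. Let $m = [F_l : \bB]$. Every $\alpha$ in $E_{l/k}$ has norm $1$, and therefore
\begin{equation*}
\alpha^{mn} = \varphi(\alpha^m) \in \varphi(\bB).
\end{equation*}
Thus $\varphi(\bB)$ has finite index in the finitely generated group $E_{l/k}$.
\end{proof}

Theorem \ref{main2} follows by applying this result to the unit $\beta$ of Theorem \ref{main1}.

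\section{Relative units II: Refinements}\label{rel2}

Theorems 5.1 and 9.1 of \cite{AV} add to the main results by specifying which conjugates are independent. We first derive these additions. For Theorem 5.1 of that paper, what is needed beyond Lemma \ref{rounding} and (\ref{subindex}) is the following.

\begin{lemma}\label{kernel}
Let $\beta$ be special, and let $\beta_0, \dots, \beta_r$ be as in the proof of Lemma {\rm \ref{conjugates}}. Then every minor of order $r$ of $M = \bigl(\log |\beta_j|_{w_i}\bigr)_{0 \le i, j \le r}$ is nonzero, and the kernel of $M$ is spanned by a vector with positive coordinates.
\end{lemma}

\begin{proof}
Let $D_j$ be the minor obtained by deleting row $j$ and column $j$. The proof of Lemma \ref{conjugates} shows that $D_0 > 0$, and it applies equally to each $D_j$. The rows of $M$ sum to zero, so $M$ has rank $r$ and its left kernel consists of the constant vectors. The adjugate $M^*$ satisfies $M^* M = M M^* = 0$. Hence row $j$ of $M^*$ is constant, with value $D_j$, and the column $(D_0, \dots, D_r)^T$ of $M^*$ spans the kernel of $M$.
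\end{proof}

Now let $\beta$ be special, and let $\theta$ be the product of its images under the stabilizer of $w_0$. This stabilizer has order $1$ if $l$ is totally real and order $2$ if $l$ is totally complex, so that $h(\theta)$ is at most $h(\beta)$ or $2h(\beta)$ respectively. The unit $\theta$ is special, and $\theta_w = \tau(\theta)$ depends only on the place $w = \tau w_0$. As $H$ is normal, $G$ permutes the $H$-orbits of archimedean places transitively, and so they have a common size $J \le n$. The units
\begin{equation*}
\gamma_w = \prod_{u \in Hw} \theta_w/\theta_u
\end{equation*}
are therefore conjugate to each other. They lie in $E_{l/k}$ and have height at most $2(J - 1)h(\theta)$. These are the units of \cite[Theorem 9.1]{AV}, whose remaining assertion is as follows.

\begin{theorem}
If one place is omitted from each $H$-orbit, the units $\gamma_w$ attached to the other archimedean places are multiplicatively independent.
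\end{theorem}

\begin{proof}
A relation $\prod_w \gamma_w^{a_w} = 1$ can be rewritten as $\prod_w \theta_w^{y_w} = 1$, where $y_w = J a_w - \sum_{u \in Hw} a_u$. The $y_w$ sum to zero, so they all vanish by Lemma \ref{kernel} applied to $\theta$. Thus $a_w$ is constant on each orbit. If it is zero at the omitted places, it is zero everywhere.
\end{proof}

Finally, the product in the proof of Theorem \ref{transfer} may be restricted to a set of generators for $H$. The proof uses the standard computation of the kernel of a graph Laplacian.

\begin{theorem}
Let $\sigma_1, \dots, \sigma_s$ generate $H$, and let $\beta$ be a Minkowski unit. Then $\gamma = \prod_{i=1}^s \beta/\sigma_i(\beta)$ is a relative Minkowski unit, and $h(\gamma) \le 2s\, h(\beta)$.
\end{theorem}

\begin{proof}
The height bound is clear. Since the norm commutes with $G$, the conjugates of $\gamma$ generate a subgroup $\cC$ of $E_{l/k}$. Give $V = (F_l/\cC) \otimes_{\Z} \R$ a $G$-invariant inner product, and let $b$ be the image of $\beta$ in $V$. The image $\sum_i (b - \sigma_i b)$ of $\gamma$ is zero, so
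\begin{equation*}
\sum_{i=1}^s \|b - \sigma_i b\|^2 = 2\Bigl\langle b, \sum_{i=1}^s (b - \sigma_i b) \Bigr\rangle = 0.
\end{equation*}
Thus $H$ fixes $b$. Being normal, it fixes all the conjugates of $b$, and these span $V$. If $a$ is the image of an element of $E_{l/k}$, it follows that $na = \sum_{\sigma \in H} \sigma a = 0$. Hence $E_{l/k}/\cC$ is a torsion group, and so it is finite.
\end{proof}

A group of order $n$ can be generated by at most $\log_2 n$ elements, since adjoining a new element to a subgroup at least doubles its order. Under the hypotheses of Theorem \ref{main2} there is consequently a relative Minkowski unit $\gamma$ with
\begin{equation*}
h(\gamma) \le 2 \bigl(\log_2 [l : k]\bigr) \sum_{j=1}^r h(\eta_j).
\end{equation*}

\end{document}
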